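\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\newcommand{\calT}{{\mathcal T}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\ZZ}{{\mathbb Z}}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Homology covers and the well-rounded retract]{Homology covers and the failure of the well-rounded retract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fortier Bourque showed that for infinitely many ranks and genera, the metric graphs or hyperbolic surfaces whose systoles span rational homology do not contain an equivariant spine for Outer space or Teichm\"uller space.

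We give a short proof of both results that does not require finding or counting any systoles. For large $m$, the systoles in the mod $m$ homology cover of a graph or surface project to null-homologous curves, so they do not span. If the base is the theta graph or the Bolza surface, then symmetry forces this cover to lie in every equivariant spine.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{systole} of a metric graph, flat torus, or closed hyperbolic surface is a shortest non-contractible closed curve in it. Call such a space \emph{well-rounded} if the classes of its systoles generate a subgroup of finite index in its first integral homology group. If a group $G$ acts on a space $E$, then an \emph{equivariant spine} for $E$ is the image $f_1(E)$ of a deformation retraction $(f_t)_{t\in[0,1]}$ of $E$ in which every $f_t$ commutes with $G$. By a theorem of Ash \cite{Ash}, the well-rounded tori form an $\SL_n(\ZZ)$-equivariant spine for the space of marked flat $n$-tori of unit volume.

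It is natural to try the same thing in two other settings. One is the Outer space $X_n$ of Culler and Vogtmann \cite{CV}, which parametrizes marked metric graphs of rank $n$ and total length $1$ and carries an action of $\Out(F_n)$. The other is the Teichm\"uller space $\calT_g$ of marked closed hyperbolic surfaces of genus $g$, with its action of the (orientation-preserving) mapping class group $\Mod_g$. Write $W_n\subset X_n$ and $\calW_g\subset\calT_g$ for the sets of well-rounded points. As recalled in \cite{failure}, Baker \cite{Baker} showed that $W_3$ is a spine. The purpose of this note is to give a simple proof of the following two theorems of Fortier Bourque \cite[Theorems 1.1 and 1.2]{failure}.

\begin{thm}\label{thm:outer}
For infinitely many $n\geq 2$, no $\Out(F_n)$-equivariant spine for $X_n$ is contained in $W_n$.
\end{thm}

\begin{thm}\label{thm:teich}
For infinitely many $g\geq 2$, no $\Mod_g$-equivariant spine for $\calT_g$ is contained in $\calW_g$.
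\end{thm}

Our proof gives $n=m^2+1$ and $g=m^4+1$ for all large enough integers $m$. A separate example, in Remark~\ref{rem:necklace}, extends \thmref{thm:outer} to every $n\geq 4$.

We keep the strategy of \cite{failure}, which is to exploit the fact that a spine has to meet the fixed locus of a finite group. The difficulty is to control the systoles on that locus. In \cite{failure}, this is done by determining them and checking that there are too few to span. For graphs, this uses regular maps of large girth obtained from residual finiteness, together with the Gauss--Bonnet formula. For surfaces, it uses the examples with sublinearly many systoles from \cite{sublinear}, a deformation of these examples as in \cite{dim}, and a limit set argument in a Teichm\"uller disk to dispense with orientation-reversing symmetries.

Other symmetric surfaces with fewer than $2g$ systoles have since been studied by An, Ihringer, and Irmer \cite{AII} and by Mathieu \cite{Mathieu}. Those in \cite{AII} cover triangle orbifolds, so they could replace our examples in Section~\ref{sec:teich}. In both papers the systoles have to be determined, by estimating lengths of arcs in a tiling in the first and by arithmetic methods in the second.

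Our one new step, \lemref{lem:cover}, avoids this altogether by exhibiting a non-zero homomorphism that vanishes on all short curves. It applies to graphs and surfaces at once. Its ingredients are familiar: homology covers are characteristic, and systoles stay bounded in abelian covers. Cyclic covers appear in a related role in \cite[Section 4]{Irmer}, where the base is already assumed not to be well-rounded. The rigidity of covers of triangle orbifolds is classical, and was applied to systoles by Schmutz Schaller \cite{Schmutz}. Since we do not count systoles, we do not recover the remarks in \cite{failure} about spaces with few of them, nor do we revisit the results there on filling systoles.

\section{Outer space}\label{sec:outer}

We begin with two lemmas that will serve for both theorems. Let $Y$ be either a finite connected metric graph of rank at least $2$ or a closed oriented hyperbolic surface. In both cases, $\pi_1(Y)$ is non-abelian and $H_1(Y,\ZZ)\cong\ZZ^r$ for some $r\geq 2$.

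For an integer $m\geq 1$, the \emph{mod $m$ homology cover} $p\colon Y_m\to Y$ is the connected cover associated with the kernel of the natural surjection
\[
\pi_1(Y)\longrightarrow H_1(Y,\ZZ)/mH_1(Y,\ZZ).
\]
We equip $Y_m$ with the pulled-back metric. This is a regular cover of degree $m^r$ such that
\[
p_*H_1(Y_m,\ZZ)=mH_1(Y,\ZZ).
\]
The kernel above is a characteristic subgroup, so every isometry of $Y$ lifts to an isometry of $Y_m$.

\begin{lem}\label{lem:cover}
If $m$ is large enough, then $Y_m$ is not well-rounded.
\end{lem}

\begin{proof}
Fix a loop in $Y$ that represents a non-trivial commutator in $\pi_1(Y)$ and has finite length $L$. It lifts to a non-contractible closed loop in every $Y_m$, so the systoles of $Y_m$ have length at most $L$.

Since $Y$ is compact, its closed curves of length at most $L$ represent only finitely many classes in $H_1(Y,\ZZ)\cong \ZZ^r$. Take $m$ so large that none of these classes is divisible by $m$, other than zero.

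If $\gamma$ is a systole of $Y_m$, then $p_*[\gamma]$ is one of these classes and is divisible by $m$, hence is zero. Thus the classes of the systoles all lie in the kernel of $p_*$. This kernel has infinite index in $H_1(Y_m,\ZZ)$ because the image $mH_1(Y,\ZZ)$ is infinite.
\end{proof}

The second lemma is a variant of \cite[Lemma 2.2]{failure}. We write $\Fix(H)$ for the set of points fixed by every element of a group $H$.

\begin{lem}\label{lem:fix}
Suppose that $G$ acts on a Hausdorff space $E$ and that $H$ is a subgroup of $G$. Then every $G$-equivariant spine for $E$ meets every path component of $\Fix(H)$. In particular, it contains every isolated point of $\Fix(H)$.
\end{lem}

\begin{proof}
Let $(f_t)$ be an equivariant deformation retraction onto the spine and let $x\in\Fix(H)$. Since $h(f_t(x))=f_t(h(x))=f_t(x)$ for all $h\in H$, the path $t\mapsto f_t(x)$ joins $x$ to the spine within $\Fix(H)$.
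\end{proof}

For Outer space, we apply these lemmas to the \emph{theta graph} $\Theta$, which consists of two vertices joined by three edges of equal length. Its cover $\Theta_m$ can be pictured as the $1$-skeleton of a tiling of the torus by $m^2$ hexagons.

\begin{proof}[Proof of \thmref{thm:outer}]
The graph $\Theta_m$ is trivalent with $2m^2$ vertices and $3m^2$ edges, so it has rank $n=m^2+1$. After rescaling it and choosing a marking, we view it as a point in $X_n$. Let $H\leq\Out(F_n)$ be the subgroup induced by its isometries. These isometries are transitive on the edges of $\Theta_m$, because the isometries of $\Theta$ are transitive on its three edges and lift to $\Theta_m$, while the deck group is transitive on the lifts of each edge.

Varying the edge lengths of $\Theta_m$ gives an open simplex $\sigma\subset X_n$. As $\Theta_m$ is trivalent, $\sigma$ is not a face of any other simplex, so it is an open subset of $X_n$. The group $H$ acts on $\sigma$ by permuting the edge lengths transitively, so its only fixed point there is the barycenter $\Theta_m$. Thus $\Theta_m$ is isolated in $\Fix(H)$, and lies in every equivariant spine by \lemref{lem:fix}. But $\Theta_m\notin W_n$ for all large $m$ by \lemref{lem:cover}.
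\end{proof}

\begin{remark}\label{rem:necklace}
A different example shows that the conclusion holds for every $n\geq 4$. Let $k=n-1$. For $0\leq b<1/k$, let $N_b$ be the necklace made of $k$ bigons with sides of length $a=(1-kb)/(2k)$, joined in a cycle by $k$ edges of length $b$ (which are collapsed if $b=0$). With compatible markings, these graphs form a half-open arc $A\subset X_n$. This arc is a closed subset since the bigons degenerate at its missing end. It misses $W_n$ because the systoles of $N_b$ are the $k<n$ bigons, every other embedded cycle having length $k(a+b)>2a$.

The arc $A$ is fixed pointwise by the group $H$ generated by the rotations of the necklace and the $k$ involutions that each swap the sides of a single bigon. A fixed point of $H$ near $N_b$ is obtained from $N_b$ by splitting vertices and changing lengths in an $H$-invariant way. If $b>0$, then no vertex can be split. If $b=0$, then each vertex can be split in three ways, but only the one that separates the two adjacent bigons is preserved by their involutions, and the rotations force all the vertices to be split or none. In all cases we get a necklace whose edge lengths are constant on $H$-orbits, that is, a point of $A$. Therefore $A$ is open and closed in $\Fix(H)$, so it meets every equivariant spine by \lemref{lem:fix}.
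\end{remark}

\section{Teichm\"uller space}\label{sec:teich}

The argument for surfaces is the same, with the Bolza surface in place of the theta graph. To get an isolated fixed point, we use the standard fact that covers of triangle orbifolds are rigid, whose short proof we include.

This proof relies on Teichm\"uller's existence and uniqueness theorems \cite[Chapter 11]{primer} in the following form. For distinct points $X,Z\in\calT_g$, the change of marking is homotopic to exactly one Teichm\"uller map $X\to Z$. This map determines its initial differential, a holomorphic quadratic differential of unit area on $X$.

\begin{proof}[Proof of \thmref{thm:teich}]
Let $Y$ be the surface of genus $2$ obtained by gluing opposite sides of the regular hyperbolic octagon with angles $\pi/4$. The group $R\cong\ZZ/8\ZZ$ of rotations of the octagon acts on $Y$. The quotient $Y/R$ is a sphere, and $Y\to Y/R$ is branched over three points, the images of the center, the vertices, and the midpoints of the sides.

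The cover $Y_m$ has degree $m^4$, hence genus $g=m^4+1$. Let $H$ be the group of all lifts to $Y_m$ of elements of $R$. Then $Y_m/H=Y/R$, and $Y_m\to Y_m/H$ is branched over the same three points. Choosing a marking makes $Y_m$ a point in $\calT_g$ and $H$ a subgroup of $\Mod_g$ that fixes it.

We claim that $\Fix(H)=\{Y_m\}$. Suppose that $Z$ is another fixed point and let $\varphi\colon Y_m\to Z$ be the Teichm\"uller map, with initial differential $q$. Since $Z$ is fixed, for each $h\in H$ there is a conformal automorphism $h'$ of $Z$ such that $h'\circ\varphi\circ h$ is homotopic to $\varphi$. This composition is a Teichm\"uller map with initial differential $h^*q$, so $h^*q=q$ by uniqueness. Hence $q$ descends to a non-zero meromorphic quadratic differential on the sphere $Y_m/H$. Its poles are among the three branch points, and they are simple because its area is finite. This is impossible, as the divisor of a quadratic differential on the sphere has degree $-4$.

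By \lemref{lem:fix}, every $\Mod_g$-equivariant spine for $\calT_g$ contains $Y_m$. By \lemref{lem:cover}, $Y_m\notin\calW_g$ for all large $m$.
\end{proof}

\begin{remark}
The same proof works for any closed hyperbolic surface $Y$ whose quotient by a group of orientation-preserving isometries is a sphere with three cone points. If $Y$ has genus $g_0$, it yields the genera $g=(g_0-1)m^{2g_0}+1$ for all large $m$.
\end{remark}

\end{document}
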